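\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nib}[1]{\noindent{\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\epsilon}
\def\qed{\hfill $\Box$\medskip}

\title{A blow-up lemma for degenerate hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the hypergraph blow-up lemma of Keevash from hypergraphs of bounded degree to
hypergraphs whose skeleton has bounded degeneracy, allowing the maximum degree to be linear in
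the number of vertices. These can be embedded in a regular complex if a small proportion of each
class may be left uncovered. They have spanning embeddings in a super-regular complex if a
positive proportion of each class consists of vertices that have bounded degree and only have
neighbours of bounded degree. The condition on neighbours cannot be dropped: we show that the
spanning blow-up lemma is false for $2$-degenerate graphs.
\end{abstract}

\section{Introduction}

The regularity lemma of Szemer\'edi \cite{Sz} divides any large graph into a bounded number of
classes, so that most pairs of classes look random. The blow-up lemma of Koml\'os, S\'ark\"ozy
and Szemer\'edi \cite{KSS} makes this a tool for finding spanning subgraphs: once atypical
vertices have been removed, a system of regular pairs contains every bounded degree graph that
would fit if the pairs were complete. Keevash \cite{K} proved the corresponding result for
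hypergraphs. There the host is a regular simplicial complex in which a small proportion of the
largest faces are marked as forbidden, which is the structure provided by the regular
approximation lemma of R\"odl and Schacht \cite{RS1}. Later variants treat sparse hosts
\cite{ABHKP,Hng} and spread distributions on embeddings \cite{NP}. All of these results assume
that the maximum degree is bounded.

It is natural to ask whether it is enough to bound the \emph{degeneracy}, i.e.\ to have an
ordering in which every vertex has a bounded number of earlier neighbours. For graphs there are
two partial answers. B\"ottcher, Kohayakawa, Taraz and W\"urfl \cite{BKTW} proved a blow-up lemma
under the stronger assumption of bounded arrangeability, with maximum degree $\sqrt n/\log n$ for
spanning embeddings and $cn/\log n$ for almost spanning embeddings. Lee \cite{L1} obtained almost
spanning embeddings of degenerate graphs of bandwidth at most $n^{1-\delta}$, and suggested that a
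linear bound on the maximum degree might replace the bandwidth assumption. As B\"ottcher, Taraz
and W\"urfl \cite{BTW} pointed out, a blow-up lemma for degenerate graphs would imply the
Burr--Erd\H{o}s conjecture that such graphs have linear Ramsey numbers. That conjecture was
proved by Lee \cite{L2}, and extended to hypergraphs with a degenerate skeleton by Fox, Sankar,
Simkin, Tidor and Zhou \cite{FSSTZ}. However, these theorems only fill a small proportion of the
host.

In this paper we prove a blow-up lemma for hypergraphs with a degenerate skeleton and maximum
degree at most $cn$. The formal statement is Theorem \ref{main}. Informally, it says that almost
spanning embeddings always exist, and that spanning embeddings exist when each class has linearly
many vertices that are neither of large degree nor adjacent to a vertex of large degree. The
degree bound is optimal up to the value of $c$. We also show that the spanning statement fails if
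one only asks for linearly many vertices of small degree. To our knowledge all three conclusions
are new even for graphs.

The proof first embeds a small `core', containing the vertices of large degree, by dependent
random choice (see \cite{FS}). Here we follow Lee \cite{L2} in controlling how often a common
neighbourhood is very small. We do so by requiring the core to be compatible with a fixed set of
`anchors'. This device comes from \cite{KoS,FSSTZ}, and the simple estimate that we use for it is
essentially that of Dragani\'c and Sudakov \cite{DS} and Chen and Lin \cite{CL}. The main new
step is to let the core grow, absorbing each vertex for which regularity has been lost, and to
show that it stays small. The rest is embedded greedily. We use a buffer as in \cite{KSS}, a
reserve for critical vertices as in \cite{BKTW}, codegree estimates as in \cite{RR}, increasing
thresholds for marked faces as in \cite{K}, and the method of conditional expectations \cite{ES}.
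Finally, we cover the few awkward vertices of the host by re-embedding some neighbourhoods of
buffer vertices.

The paper is organised as follows. In the next section we state the graph case and give the
counterexample. Section 3 defines regularity and super-regularity for complexes. In Section 4 we
state and prove the general theorem, and Section 5 contains some concluding remarks.

\medskip
\nib{Notation.} We write $[r]=\{1,\dots,r\}$, and $a\pm b$ for a number in $[a-b,a+b]$. By
$\alpha\ll\beta$ we mean that $\alpha$ is sufficiently small as a function of $\beta$. A
\emph{$k$-complex} is a family of sets of size at most $k$, called \emph{faces}, that is closed
under taking subsets. Its \emph{skeleton} is the graph formed by the faces of size $2$. Neighbours,
degrees, distances and degeneracy always refer to the skeleton. We write $N(x)$ for the set of
neighbours of $x$, put $N[x]=N(x)\cup\{x\}$, and let $H[Y]$ consist of the faces of $H$ contained
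in $Y$. A \emph{homomorphism} maps faces to faces. Given $D$, a vertex is \emph{light} if it and
all its neighbours have degree at most $D$.

\section{The graph case}

We start with the statement for graphs, which needs no special terminology.

\begin{theo}\label{graph}{\bf (Degenerate graph blow-up lemma)}
Suppose $1/n\ll\eps,c\ll d,\mu,1/r,1/D$. Let $G$ be a graph on $V_1\cup\dots\cup V_r$ with all
$|V_i|=n$, and let $H$ be a $D$-degenerate $r$-partite graph on $X_1\cup\dots\cup X_r$ of maximum
degree at most $cn$. Suppose that $(V_i,V_j)$ is $\eps$-regular of density $d_{ij}\ge d$ whenever
$H$ has an edge between $X_i$ and $X_j$, and that either
\begin{itemize}
\item[(a)] $|X_i|\le(1-\mu)n$ for all $i$, or
\item[(b)] all degrees in each of these pairs are $(d_{ij}\pm\eps)n$, and each $X_i$ has size $n$
and contains at least $\mu n$ light vertices.
\end{itemize}
Then $H$ has an embedding in $G$ that maps each $X_i$ into $V_i$.
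\end{theo}

This is a special case of Theorem \ref{main}, with no marked edges. The condition in
Definition \ref{super} follows from (b), with $\sqrt\eps$ in place of $\eps$, since large subsets
of a regular pair form a regular pair. A star shows that some linear bound on the maximum degree
is needed.

Part (a) removes the bandwidth assumption from \cite{L1}, although our $\eps$ depends on $D$ and
Lee's does not. His result only assumes that all pairs of large subsets have density at least $d$.
This weaker assumption also suffices for (a): apply the regularity lemma to each pair, and
randomly sparsify the resulting regular pairs to density $d$.

Next we show that (b) needs a hypothesis on the neighbours of the vertices of small degree, and
that in (a) one cannot let $\mu$ tend to zero while $\eps$ is fixed.

\begin{theo}\label{counter}
For every $\eps>0$ there are $\Delta$ and $\alpha>0$ such that for infinitely many $n$ there are
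bipartite graphs $G$ on $V_1\cup V_2$ and $H$ on $X_1\cup X_2$, with all classes of size $n$, as
follows. The graph $G$ is $\eps$-regular and all its degrees are $n/2$. The graph $H$ has maximum
degree $\Delta$, all vertices of $X_1$ have degree $2$, and at least half of $X_2$ is isolated. There
is no embedding of $H$ in $G$ that maps $X_i$ into $V_i$ for $i=1,2$, even after deleting any
$\alpha n$ vertices of $X_1$ and any isolated vertices.
\end{theo}

\nib{Proof.} Fix an integer $q>\eps^{-6}$. Divide $V_1$ into equal clusters indexed by
$a\in\{0,1\}^q$, and $V_2$ into equal clusters indexed by $(j,s)\in[q]\times\{0,1\}$. Join cluster
$a$ completely to cluster $(j,s)$ when $a_j=s$. The functions $(-1)^{a_j}$ are orthogonal, so
Cauchy--Schwarz gives $|e(A,B)-|A||B|/2|\le n^2/(4\sqrt q)$ for all $A\sub V_1$ and $B\sub V_2$.
Thus $G$ is $\eps$-regular. Note that clusters $(j,0)$ and $(j,1)$ have no common neighbour.

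Put $\delta=2^{-q}/(4q)$ and $\alpha=\delta^2/2$. For large even $\Delta$ and all large $N$ there
is a $\Delta$-regular graph $L$ on $N$ vertices with all non-trivial eigenvalues at most
$\delta\Delta/2$ in absolute value \cite{Fr}. Take $N$ divisible by $q2^{q+1}$ and put
$n=\Delta N/2$. By the expander mixing lemma, any two disjoint sets of at least $\delta N$ vertices
of $L$ are joined by at least $\delta^2n$ edges. Form $H$ by subdividing every edge of $L$ once,
letting $X_1$ be the set of new vertices, and adding isolated vertices to $V(L)$ to make up $X_2$.

Suppose that there is an embedding after the deletions, and let $S_{j,s}$ be the set of vertices
of $L$ mapped to cluster $(j,s)$. No edge of $L$ between $S_{j,0}$ and $S_{j,1}$ can keep its
subdividing vertex, so for each $j$ there is $a_j$ with $|S_{j,a_j}|<\delta N$. A vertex mapped to
cluster $a=(a_1,\dots,a_q)$ subdivides an edge inside $\bigcup_jS_{j,a_j}$, and there are at most
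$q\delta n=2^{-q}n/4$ such edges. So more than $\alpha n$ vertices of this cluster are uncovered,
a contradiction. \qed

\begin{rem}\label{extras}
The general theorem in \cite{K} has two further features: restricted positions, and several parts
with the same index. The graph $G$ above shows that neither extends to degenerate graphs in the
form given there.

For the first, subdivide a clique on vertices $x_a$, $a\in\{0,1\}^q$, and restrict $x_a$ to the
neighbourhood of cluster $a$, which is half of $V_2$. For each $j$, one of the clusters $(j,0)$
and $(j,1)$ must be unused by the branch vertices, so some $x_a$ has nowhere to go. For the second,
take $G$ and its bipartite complement as two parts. Subdivide $K_{2q+1}$, put the branch vertices
in $X_2$, and ask each subdivided edge to use both parts. This is impossible, as two branch
vertices must lie in the same cluster.
\end{rem}

\section{Regularity and super-regularity of complexes}

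Our setting is that of \cite[Section 6]{K}, with one part for each index. Let $R$ be a $k$-complex
with vertex set $[r]$. An \emph{$R$-complex} is a complex $J$ in which each vertex $x$ has an
\emph{index} $i(x)\in[r]$, such that the vertices of any face $e$ have distinct indices, and
these form a face $i(e)$ of $R$. We write $J_I$ for the set of faces with index $I$.

The host will be an $R$-complex $G$ on $V=V_1\cup\dots\cup V_r$, where $V_i$ is the set of
vertices of index $i$. We are also given a set $M$ of \emph{marked} faces of $G$, all of size $k$.
The next definition also applies to subcomplexes of $G$, which may omit some vertices.

\begin{defn}
For $I\in R$, let $G_I^*$ consist of all sets with one vertex in $V_i$ for each $i\in I$ whose
proper subsets all lie in $G$. The \emph{relative density} is $d_I(G)=|G_I|/|G^*_I|$. We say
that $G$ is \emph{$\eps$-regular} if whenever $I\in R$, $|I|\ge2$ and $J$ is a subcomplex of $G$
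with $|J_I^*|>\eps|G_I^*|$, we have $|G_I\cap J_I^*|/|J_I^*|=d_I(G)\pm\eps$.
\end{defn}

We abbreviate $d_I(G)$ to $d_I$. For $v\in V_i$ and a subcomplex $A$ of $R$, let $G^{A,v}$ consist
of the faces $P\in G$ such that $P'\cup\{v\}\in G$ whenever $P'\sub P$, $i\notin i(P')$ and
$i(P')\cup\{i\}\in A$.

\begin{defn}\label{super}
We say that $(G,M)$ is \emph{$(\eps,\theta)$-super-regular} if the following hold for all $i$, all
$v\in V_i$ and all subcomplexes $A$ of $R$.
\begin{itemize}
\item[(i)] $G^{A,v}$ is $\eps$-regular. Its relative density at $I$ is
$(1\pm\eps)d_Id_{I\cup\{i\}}$ if $I\neq\es$, $i\notin I$ and $I\cup\{i\}\in A$, and is
$(1\pm\eps)d_I$ otherwise.
\item[(ii)] For $I\in R$ with $|I|=k$, the proportion of marked faces is at most $\theta$ in
$G^{A,v}_I$, and also among the faces of $G_I$ containing $v$ if $i\in I$.
\end{itemize}
\end{defn}

This follows from super-regularity in the sense of \cite[Definition 6.6]{K}, on taking the larger
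of the two regularity parameters there. The only result on regular complexes that we need is the
following theorem of Kohayakawa, R\"odl and Skokan \cite{KRS} and R\"odl and Schacht \cite{RS2},
in the form of \cite[Theorem 6.14]{K}.

\begin{theo}\label{count}{\bf (Dense counting lemma)}
Suppose $1/n\ll\eps\ll\eps_0,d,1/s$ and $J$ is a complex on at most $s$ vertices. Let $\hat G$ be
an $\eps$-regular $J$-complex with classes of size at least $n$ and all relative densities at
least $d$. If one vertex is chosen uniformly and independently from each class, then they span a
copy of $J$ in $\hat G$ with probability $(1\pm\eps_0)\prod_{e\in J}d_e(\hat G)$.
\end{theo}

\section{The degenerate blow-up lemma}

\begin{theo}\label{main}{\bf (Degenerate hypergraph blow-up lemma)}
For all $k,D,C\ge1$ and $\mu>0$ there is $\theta>0$ such that for all $d>0$ there are
$\eps,c>0$ for which the following holds, for every $r$ and all sufficiently large $n$. Suppose that
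\begin{itemize}
\item[(i)] $R$ is a $k$-complex on $[r]$ of maximum degree at most $D$,
\item[(ii)] $G$ is an $\eps$-regular $R$-complex on $V_1\cup\dots\cup V_r$, with $G_i=V_i$,
$n\le|V_i|\le Cn$, all relative densities at least $d$, and $|M_I|\le\theta|G_I|$ for all $I\in R$
of size $k$,
\item[(iii)] $H$ is a $D$-degenerate $R$-complex on $X=X_1\cup\dots\cup X_r$ of maximum degree at
most $cn$,
\end{itemize}
and that either
\begin{itemize}
\item[(a)] $|X_i|\le|V_i|-\mu n$ for all $i$, or
\item[(b)] $(G,M)$ is $(\eps,\theta)$-super-regular, and each $X_i$ has size $|V_i|$ and contains
at least $\mu n$ light vertices.
\end{itemize}
Then there is an injection $\phi:X\to V$ with $\phi(X_i)\sub V_i$ for all $i$ that maps every face
of $H$ to $G\sm M$.
\end{theo}

If $H$ has maximum degree at most $D$ then every vertex is light. So (b) contains the $3$-graph
blow-up lemma \cite[Theorem 4.1]{K}, and also the general lemma \cite[Theorem 6.12]{K} apart from
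the two features in Remark \ref{extras}. As in \cite{K}, the constants do not depend on the number
of classes. Unlike in \cite{K}, the marking parameter $\theta$ does not depend on any density.

We may assume $k\le D+1$, as $R$ has no larger faces. We use the hierarchy
\begin{gather*}
1/n\ll1/r,\eps,\qquad
\eps\ll\eps_0\ll\eps_1\ll\eps_2\ll\eps_3\ll\eta\ll\gamma\ll p\ll d,\theta,\\
\theta\ll\rho\ll\beta\ll\mu,1/D,1/C,
\end{gather*}
and take $c=\eps_2$. Here $\beta$ is the proportional size of the buffer, $\rho$ controls marked
faces, $\gamma$ controls the core, and $\eta$ measures how much a single step can distort a
probability. Call a complex \emph{small} if it has at most $100D^3$ vertices. We choose $p$ so that
$\prod_{e\in J}d_{i(e)}\ge p$ for every small $R$-complex $J$.

\subsection{Hypergraph regularity properties}

All maps to $V$ will preserve indices. Unless we say otherwise, probabilities and expectations
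refer to a map that sends each vertex $x$ independently to a uniformly random vertex of
$V_{i(x)}$. For an $R$-complex $J$ put
\[f_J(\psi)=\prod_{e\in J}\frac{\one[\psi(e)\in G]}{d_{i(e)}}.\]
Note that $f_J\ge1$ on homomorphisms to $G$. Applying Theorem \ref{count} with a separate copy of
$V_{i(x)}$ for each vertex $x$, we have $\E f_J=1\pm\eps_0$ if $J$ has at most $400D^3$ vertices.

\begin{lemma}\label{ext}{\bf (Extensions)}
Suppose $J$ is an $R$-complex with at most $200D^3$ vertices and $Y\sub V(J)$. Let $g$ be the
conditional expectation, given $\psi|_Y$, of the product of those factors of $f_J$ with
$e\not\sub Y$.
\begin{itemize}
\item[(i)] The probability that $\psi|_Y$ is a homomorphism from $J[Y]$ to $G$ and $|g-1|>\delta$
is at most $4\eps_0/\delta^2$.
\item[(ii)] If $h$ is a function of $\psi|_Y$ with $|h|\le1$ then
$\E hf_J=\E hf_{J[Y]}\pm3\sqrt{\eps_0}$.
\end{itemize}
\end{lemma}

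\nib{Proof.} Let $J'$ consist of two copies of $J$ glued along $Y$. Then
$\E f_{J[Y]}(g-1)^2=\E f_{J'}-2\E f_J+\E f_{J[Y]}\le4\eps_0$. Now (i) follows from Markov's
inequality and (ii) from Cauchy--Schwarz. \qed

Next we discard faces that have too many marked extensions. Write
$\bar d_I=\prod_{I'\sub I}d_{I'}$. Suppose $I\in R$ has size $k$ and $P$ is a set of vertices with
distinct indices in $I$. Let
\[\nu_I(P)=\frac{\bar d_{i(P)}}{\bar d_I}\,\Pb(P\cup P^*\in M),\]
where $P^*$ is a random set with index $I\sm i(P)$. Call $P\in G$ \emph{safe} if
$\nu_I(P_0)\le\rho^{k+1-|P_0|}$ for all $P_0\sub P$ and all $I\supseteq i(P_0)$ of size $k$. The
safe faces form a complex $G'$. It contains $\es$, as $\nu_I(\es)\le2\theta$, and it is disjoint
from $M$, as a marked face $P$ has $\nu_{i(P)}(P)=1$. We will embed $H$ in $G'$.

A \emph{star} $\sigma$ is a small $R$-complex with a distinguished vertex $x$, such that
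$e\cup\{x\}$ is a face whenever $e$ is. Its \emph{base} consists of the faces not containing $x$.
Given a map $\psi$ on the base, the \emph{free set} $F(\sigma,\psi)$ consists of those
$v\in V_{i(x)}$ with $\psi(e)\cup\{v\}\in G$ for every face $e$ of the base. We define
$F'(\sigma,\psi)$ in the same way using $G'$, and let $d(\sigma)$ be the product of $d_{i(e)}$ over
the faces $e$ containing $x$. We say that $\psi$ is \emph{typical} for $\sigma$ if
\begin{itemize}
\item $|F(\sigma,\psi)|=(1\pm\rho)d(\sigma)|V_{i(x)}|$ when $\psi$ maps the base to $G$, and
\item $|F(\sigma,\psi)\sm F'(\sigma,\psi)|\le\sqrt\rho\,d(\sigma)|V_{i(x)}|$ when $\psi$ maps the
base to $G'$.
\end{itemize}
In particular, a typical map of the base to $G'$ has $|F'(\sigma,\psi)|\ge d(\sigma)|V_{i(x)}|/2$.

\begin{lemma}\label{typical}{\bf (Typical stars)}
For any star $\sigma$, a random map is typical with probability at least $1-\eps_1$.
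\end{lemma}

\nib{Proof.} The first condition is handled by Lemma \ref{ext}(i). For the second, suppose $\psi$
maps the base $L$ to $G'$. If $v\in F(\sigma,\psi)\sm F'(\sigma,\psi)$ then there are $e\in L$ and
$I\supseteq i(e\cup\{x\})$ of size $k$ with $\nu_I(\psi(e)\cup\{v\})>\rho^{k-|e|}$. Fix $e$ and $I$,
and let $h(\psi|_e,v)$ be the indicator of this inequality. Let $\sigma_0=\sigma[e\cup\{x\}]$, and
put
\[a=\E_v\,h\,\one[v\in F(\sigma,\psi)]/d(\sigma),\qquad
a_0=\E_v\,h\,\one[v\in F(\sigma_0,\psi)]/d(\sigma_0).\]
By definition $\E_v\,\nu_I(\psi(e)\cup\{v\})=d(\sigma_0)\nu_I(\psi(e))$. As $\psi(e)$ is safe,
Markov's inequality gives $a_0\le\rho$.

Now consider a random $\psi$. Each of $\E f_La^2$, $\E f_Laa_0$ and $\E f_La_0^2$ has the form
$\E\,h(\psi|_e,\psi(x))h(\psi|_e,\psi(x'))f_J$. Here $J$ is obtained from $L$ by adding two
vertices $x$ and $x'$, each joined either to all faces of $L$ or to all subsets of $e$. The complex
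$J[e\cup\{x,x'\}]$ is the same in the three cases, so Lemma \ref{ext}(ii) gives
$\E f_L(a-a_0)^2\le12\sqrt{\eps_0}$. Thus the probability that $\psi$ maps $L$ to $G'$ and
$a>2\rho$ is at most $12\sqrt{\eps_0}/\rho^2$. The number of pairs $(e,I)$ is bounded in terms of
$D$, so summing over them proves the lemma. \qed

The next lemma is the only place where we use super-regularity.

\begin{lemma}\label{root}{\bf (Rooted complexes)}
In case (b), suppose $J$ is an $R$-complex with at most $D+1$ vertices, $y\in V(J)$ and
$v\in V_{i(y)}$. A random map with $\psi(y)=v$ is a homomorphism from $J$ to $G'$ with probability
at least $p/2$. In particular, every vertex of $G$ is safe.
\end{lemma}

\nib{Proof.} Write $\E'$ for expectation given $\psi(y)=v$. We claim that for any small $J$
containing $y$, and any face $e^*\in J$ of size $k$,
\begin{equation}\label{rooted}
\E'f_J=1\pm2\eps_0,\qquad \E'f_J\one[\psi(e^*)\in M]\le2\theta.
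\end{equation}
Form a complex $\hat G$ with a copy of $V_{i(x)}$ for each vertex $x\ne y$. For a face $e$ of $J$
not containing $y$, let $\hat G_e$ consist of the $P\in G_{i(e)}$ such that, whenever $e'\sub e$
and $e'\cup\{y\}\in J$, the subset of $P$ corresponding to $e'$ forms a face of $G$ with $v$. On
the subsets of $e$ this agrees with $G^{A,v}$, where $A$ is generated by these sets
$i(e'\cup\{y\})$. So $\hat G$ is $\eps$-regular, and the product of its relative densities is
$(1\pm\eps)^{|J|}\prod_{e\in J}d_{i(e)}$. The copies of $J-y$ in $\hat G$ correspond to the
homomorphisms from $J$ to $G$ with $\psi(y)=v$, so Theorem \ref{count} gives the first estimate.
By Definition \ref{super}(ii), at most a proportion $\theta$ of $\hat G_{e^*\sm\{y\}}$ gives a
marked image for $e^*$. The proof of Lemma \ref{ext} applies equally to $\hat G$, and part (ii)
with $Y=e^*\sm\{y\}$ gives the second estimate.

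Now let $J$ be as in the lemma, $\es\ne e\in J$, and $I\supseteq i(e)$ with $|I|=k$. Use new
vertices to extend $e$ to a face $e^*$ of index $I$, and add all its subsets to $J$. Applying
(\ref{rooted}) to this complex gives $\E'f_J\nu_I(\psi(e))\le2\theta$. By Markov's inequality, maps
with an unsafe face contribute at most $2^{2D+1}\cdot2\theta/\rho^k<1/4$ to $\E'f_J$. The lemma
follows, as $f_J\le1/p$. \qed

\subsection{The embedding algorithm}

We construct $\phi$ one vertex at a time. At each step the current vertex is \emph{offered} a set
of images and has a certain \emph{cost}, and we embed it to any \emph{good} vertex of the offered
set. Good vertices are defined in the next subsection.

If $Q$ is a set of neighbours of $x$ in some complex, the \emph{star of $x$ on $Q$} is generated by
the faces $e\cup\{x\}$ with $e\sub Q$. The \emph{current star} of $x$ is its star $\sigma$ on its
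embedded neighbours, and we write $F'(x)=F'(\sigma,\phi)$. The offered set will always lie in
$F'(x)$, so every embedded face is mapped to $G'$.

\begin{description}
\item[Initialisation and notation.]
Order $X$ so that each vertex has at most $D$ earlier neighbours, called its \emph{parents}. Its
later neighbours are its \emph{children}. Put $K=\gamma^{-3}$, $m=\lfloor\beta n\rfloor$ and
$\gamma_j=\gamma^{2^j}$ for $j\ge0$. Let $\ell$ be the largest $j$ with $\gamma_j\ge n^{-1/6}$.

\emph{The buffer.} In case (a) let $B_0=\es$. In case (b) let $B_0$ consist of $m$ light vertices
from each $X_i$, at mutual distance at least $4$, such that the rooted complexes $(H[N[y]],y)$ with
$y\in B_0\cap X_i$ are all isomorphic to one rooted $R$-complex $J_i$. We can choose $B_0$
greedily. Indeed, the number of possible $J_i$ is bounded in terms of $D$, each light vertex is
within distance $3$ of at most $(D+1)^3$ light vertices, and these lie in at most $(D+1)^3$ classes.

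\emph{The reserve.} Choose disjoint sets $U^1,\dots,U^\ell\sub V$, with union $U$, such that
\begin{itemize}
\item[(R1)] $|U\cap V_i|\le2\gamma_1|V_i|$ for all $i$;
\item[(R2)] any set $F'(\sigma,\psi)\sub V_i$ of size at least $\gamma_j|V_i|$ has at least a
proportion $\gamma_j/2$ of its vertices in $U^j$, for $1\le j\le\ell$;
\item[(R3)] in case (b), for every $v\in V_i$, if $J_i$ has $a$ vertices besides its root, then a
random map sending the root to $v$ is an injective homomorphism from $J_i$ to $G'$ that sends these
$a$ vertices to $U^1$ with probability at least $p\gamma_1^a/4$.
\end{itemize}
To do so, put each vertex independently in $U^j$ with probability $\gamma_j$. There are
polynomially many conditions. Those in (R1) and (R2) follow from the Chernoff bound, as
$\gamma_j^2n\ge n^{2/3}$. Those in (R3) follow from Lemma \ref{root} and the bounded differences
inequality, as one vertex affects the probability by at most $D/n$.

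\emph{The anchors.} For each $i\in[r]$ introduce $t=50D^2$ new vertices of index $i$, called
\emph{anchors}. Let $H^+$ consist of all sets $e\cup\tau$, where $e\in H$ and $\tau$ is a set of
anchors, whose indices are distinct and form a face of $R$. The images of anchors need not be
distinct, and do not count as used.

\emph{Atypical stars.} If $x\in X$ has degree at most $K$ in $H$, let $\mc E_x$ be the event that
$\phi$ is atypical for the star of $x$ in $H$ on some set of at most $Dt$ neighbours. For an anchor
$x$, define $\mc E_x$ in the same way in the complex induced on the anchors, which has maximum
degree at most $Dt$. By Lemma \ref{typical}, $\Pb(\mc E_x)\le2^K\eps_1$. We write
$\Pb(\,\cdot\mid\phi)$ for the probability when the current partial map is extended at random.

\item[Initial phase.]
In this phase current stars are formed in $H^+$. First we embed the anchors in any order, offering
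$F'(x)$ to $x$ at cost $p^{-2}$.

Then we build the \emph{core} $S\sub X$. To \emph{close} $S$ means to keep adding vertices with
more than $2D^2$ children in $S$ until there are none left outside $S$. Start with the vertices of
degree more than $K$ in $H$, close this set, and embed its vertices in order. The \emph{level} of
$x\in X_i$ is the least $j\ge0$ with $|F'(x)|\ge\gamma_j|V_i|$ when its turn comes. Its cost is
$\gamma_j^{-3}$. We offer it the unused vertices of $F'(x)\sm U$ if $j=0$, or of $F'(x)\cap U^j$
if $j\ge1$.

When all of $S$ is embedded, call $x\in X\sm S$ \emph{sick} if it has a neighbour of positive
level or $\Pb(\mc E_x\mid\phi)>\eps_2$. Add all sick vertices to $S$, close $S$, and embed the new
vertices in order by the same rule. Repeat this until no vertex is sick.

Let $N^*(x)$ be $N(x)$ if $x$ has degree at most $K$, and the set of parents of $x$ otherwise.
Let $B$ consist of the $y\in B_0$ such that $N[y]\cap S=\es$, and no $w$ at distance $2$ from $y$
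has a vertex of positive level in $N^*(w)$.

\item[Iteration.]
From now on we forget the anchors and form current stars in $H$. We embed $X\sm(S\cup B)$ in
order, each vertex having cost $1/\eta$. Suppose $x\in X_i$ has current star $\sigma$. We offer it
the unused vertices of $F'(x)\sm U$ if there are at least $\beta^2d(\sigma)|V_i|$ of them.
Otherwise $x$ is \emph{critical}, and we offer it the unused vertices of $F'(x)\cap U^1$.

\item[Conclusion.]
In case (a) the embedding is now complete. In case (b) we re-embed a few of the sets $N(y)$,
$y\in B$, and then embed $B$ by a matching.
\end{description}

When $x\in X$ is embedded, its embedded neighbours in $H$ lie in $N^*(x)$. There are at most
$3D^2$ of them, as any embedded children belonged to an earlier closed set not containing $x$.

\subsection{Good vertices}

A good vertex will be one that does not increase certain potentials. To define them we need
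weights and blocks.

\medskip
\nib{Weights.} Let $W(x)$ be the sum of $(2DK)^{-a}$ over all $a\ge0$ and all sequences
$x_0,\dots,x_a=x$ with $x_{b+1}\in N^*(x_b)$ for each $b$. Write $W(Y)=\sum_{x\in Y}W(x)$. At most
$Cn(DK)^a$ sequences of length $a$ end in $X_i$, so $W(X_i)\le2Cn$. Also
$W(x)=1+(2DK)^{-1}W(\{x':x\in N^*(x')\})$. Since $2D^2K\le\gamma_1^{-2}$, for any $Y\sub X$ we have
\begin{equation}\label{weight}
W(\{x\in X_i:N^*(x)\cap Y\ne\es\})\le\gamma_1^{-2}\max_jW(Y\cap X_j).
\end{equation}

\nib{Blocks.} For each $i$ there are two families of \emph{blocks} with \emph{label} $i$. The
first consists of the sets $Z=\{x\}$ with $x\in X_i$ of degree at most $K$, and for these
$\partial Z=N(x)$. The second consists of the sets $Z=N(y)$ with $y\in B_0\cap X_i$, and for these
$\partial Z$ is the set of vertices at distance $2$ from $y$.

The blocks in a family are disjoint. We identify them all with one model, using $J_i$ for the
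second family. A map $\psi$ from the model to $V$ is then a \emph{trial image} for any block $Z$ in
the family, and is unrelated to the actual image of $Z$. Write $f=f_{H[Z]}$, and for
$Q\sub\partial Z$ put
\[\chi_{Z,Q}(\psi)=\prod_e\frac{\one[(\psi\cup\phi|_Q)(e)\in G]}{d_{i(e)}},\]
where the product is over the faces $e\sub Z\cup Q$ of $H$ that meet both $Z$ and $Q$. If $Z=\{x\}$
and $\sigma$ is the star of $x$ on $Q$, then $f=1$ and $\chi_{Z,Q}$ is the indicator of
$F(\sigma,\phi)$ divided by $d(\sigma)$.

The \emph{buffer blocks} are $\{y\}$ and $N(y)$ for $y\in B_0$. They have $|\partial Z|\le D^2$.
Suppose $Z$ is a buffer block, $w\in\partial Z$, and $\sigma$ is a star of $w$ in $H$ or $H^+$ on a
set $Q$. The \emph{trial star} $\sigma^Z$ is obtained from $\sigma$ by adding a new copy of
$Z\cap N(w)$, together with copies of the faces $e\cup\{w\}\in H$ for which
$e\sub Z\cup(Q\cap\partial Z)$ meets $Z$, and their subsets. A trial image $\psi$ and $\phi$
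together define a map on its base.

\medskip
\nib{Tests.} A \emph{test} is a non-negative function of the restriction of $\phi$ to a given set
of vertices, its \emph{support}. It also has a label and a \emph{limit}. The tests with label $i$
are as follows. Each is zero when the stated condition fails. By the \emph{anchored star} of $x$
on $Q$ we mean its star in $H^+$ on $Q$ together with all anchors adjacent to $x$.
\begin{itemize}
\item[(T1)] For $x\in X_i$, $Q\sub N^*(x)$ with $|Q|\le3D^2$, and $1\le j\le\ell+1$, let $\sigma$
be the anchored star of $x$ on $Q$. The test equals $\gamma_j^{-6}W(x)$ if $F'(\sigma,\phi)$
contains the images of all anchors of index $i$ and has size less than $\gamma_{j-1}|V_i|$.
\item[(T2)] For $x\in X_i$ of degree at most $K$ and $Q\sub N(x)$, the test equals $K$ if
$\Pb(\mc E_x\mid\phi|_Q)>\eps_2$.
\item[(T3)] For distinct blocks $Z,Z'$ in a family with label $i$, and disjoint $Q\sub\partial Z$,
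$Q'\sub\partial Z'$ of size at most $3D^2$, the test equals $1/(\eps_2n)$ if $\phi$ maps $H[Q]$ and
$H[Q']$ to $G$ and $|\E_\psi f(\chi_{Z,Q}-1)(\chi_{Z',Q'}-1)|>\eps_2$.
\item[(T4)] For a buffer block $Z$ with label $i$, $w\in\partial Z$, and $Q\sub N^*(w)$ with
$|Q|\le3D^2$, let $\sigma$ be the star of $w$ on $Q$, either in $H$ or anchored. The test equals
$\eps_2^{-1}\Pb_\psi(\phi\text{ is atypical for }\sigma\text{ or }(\phi,\psi)\text{ is atypical for }\sigma^Z)$.
\end{itemize}
The support is $Q$ or $Q\cup Q'$, together with any anchors mentioned. The limit is
$\gamma_j^{-3}$ in (T1), and $1/\eta$ otherwise. A test \emph{dies} when a vertex of $X$ in its
support is embedded at a cost exceeding the limit. Until then it is \emph{live}. If a test $b$ has
limit $u$, and its support has $a$ unembedded anchors and $a'$ unembedded vertices of $X$, then its
\emph{potential} is $p^{-2a}u^{a'}\E[b\mid\phi]$. Let $\Psi_i$ be the total potential of the live
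tests with label $i$.

\begin{lemma}\label{start}
Initially $\Psi_i\le n$ for all $i$.
\end{lemma}

\nib{Proof.} In (T1), the set $F'(\sigma,\phi)$ does not depend on the anchors of index $i$, so the
condition holds with probability at most $\gamma_{j-1}^t=\gamma_j^{t/2}$. There are at most
$(K+1)^{3D^2}\le\gamma_j^{-6D^2}$ choices for $Q$. The anchors contribute a factor at most
$p^{-2t(D+1)}\le\gamma_j^{-1}$ to the potential, and $Q$ contributes at most $\gamma_j^{-9D^2}$.
So these tests have total potential at most $2Cn\sum_{j\ge1}\gamma_j^{t/2-15D^2-7}\le n/4$.

The tests in (T2) have expectation at most $K2^K\eps_1/\eps_2$ by Markov's inequality, and those in
(T4) have expectation at most $2\eps_1/\eps_2$ by Lemma \ref{typical}. For (T3), apply Lemma
\ref{ext}(i) to $H[Z\cup Q]$, to $H[Z'\cup Q']$, and to these two complexes glued along the model.
With probability at least $1-\eps_1$, either $\phi$ fails to map $H[Q]$ and $H[Q']$ to $G$, or each
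of the four terms in the expansion of $\E_\psi f(\chi_{Z,Q}-1)(\chi_{Z',Q'}-1)$ has absolute value
$1\pm\eps_2/4$. So these tests have expectation at most $\eps_1/(\eps_2n)$. There are $O(n)$ tests
in (T2) and (T4) and $O(n^2)$ in (T3). The implied constants, and the other factors in their
potentials, are bounded in terms of $\eta$. As $\eps_1\ll\eps_2\ll\eta$, each of the three kinds
contributes at most $n/4$. \qed

\nib{Marked faces.} We need one more potential, to stop unsafe faces from accumulating on the same
trial images. Let $Z$ be a buffer block and let $\psi$ be a homomorphism from its model to $G'$.
Write $\chi_Z=\chi_{Z,Q}$, where $Q$ is the embedded part of $\partial Z$. Say that $\psi$ is
\emph{obstructed} for $Z$ if $\psi\cup\phi|_Q$ maps some face of $H[Z\cup Q]$ outside $G'$. Put
\[\Pi_Z(\psi)=\beta^{-3|\partial Z\sm Q|}\,\chi_Z(\psi)\big(\sqrt\rho+\one[\psi\text{ is obstructed}]\big),\]
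with the following exception. Suppose $w\in\partial Z$ is about to be embedded, with current star
$\sigma$. If it is offered fewer than $\beta^2d(\sigma)|V_{i(w)}|$ vertices, or $(\phi,\psi)$ is
atypical for $\sigma^Z$, then we \emph{abandon} the pair $(Z,\psi)$, and set $\Pi_Z(\psi)=0$ from
then on. We always have $\Pi_Z\le p^{-2}$, and initially $\Pi_Z\le\rho^{2/5}$.

Put $\lambda=p^2/(cn)$. For each of the two families of buffer blocks with label $i$, define
\[\Theta=\E_\psi\,\one[\psi\text{ is a homomorphism to }G']\exp\Big(\lambda\sum_Z\Pi_Z(\psi)\Big).\]

\begin{defn}
An offered vertex $v$ is \emph{good} for $x$ if setting $\phi(x)=v$
\begin{itemize}
\item[(G1)] does not increase any $\Psi_i$,
\item[(G2)] increases $\Pb(\mc E_z\mid\phi)$ by a factor at most the cost of $x$, for every
unembedded anchor $z$ if $x$ is an anchor, and for every unembedded $z\in X$ if we are in the
iteration, and
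\item[(G3)] does not increase any $\Theta$.
\end{itemize}
\end{defn}

\begin{lemma}\label{good}{\bf (Good vertices)}
There is a good vertex for $x$ provided that the offered set has size at least $p|V_{i(x)}|/2$ if
$x$ is an anchor, at least $\gamma_j^2|V_{i(x)}|/4$ if $x$ has level $j$, or at least $\gamma_1^2n$
during the iteration.
\end{lemma}

\nib{Proof.} Let $x$ have cost $\kappa$. Consider the tests with a given label that contain $x$ in
their support and survive this step. For a uniformly random $v\in V_{i(x)}$, their expected total
potential after the step is at most $1/\kappa$ times its present value. At most $(D+1)^3$ labels
are affected, so by Markov's inequality (G1) fails for at most a proportion $(D+1)^3/\kappa$ of
$V_{i(x)}$. Similarly, (G2) fails for at most a proportion $Dt/\kappa$ if $x$ is an anchor, and
$K/\kappa$ in the iteration. In each case we have excluded less than half of the offered set. So it
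suffices to show that (G3) fails for at most half of it.

Let $v$ be a uniformly random offered vertex and $\sigma$ the current star of $x$. Suppose
$x\in\partial Z$, that $\Pi_Z(\psi)>0$, and that $(Z,\psi)$ is not abandoned at this step. Then
$(\phi,\psi)$ maps the base of $\sigma^Z$ to $G$, and to $G'$ if $\psi$ is not obstructed. The step
multiplies $\chi_Z(\psi)$ by $\one[v\in F(\sigma^Z,(\phi,\psi))]\,d(\sigma)/d(\sigma^Z)$. By
typicality and the size of the offered set, this factor has expectation at most $2\beta^{-2}$.

If $\psi$ was not obstructed, it becomes obstructed only when $v\notin F'(\sigma^Z,(\phi,\psi))$.
Such $v$ contribute at most $\sqrt\rho\,\beta^{-2}$ to this expectation. In either case, the
expected new value of $\Pi_Z(\psi)$ is at most $3\beta$ times the old one.

Now fix a family. Let $a(\psi)$ and $a'(\psi)$ be the sums of $\lambda\Pi_Z(\psi)$ over its blocks
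with $x\in\partial Z$, before and after the step. There are at most $cn$ such blocks, so
$0\le a,a'\le1$, and hence $e^{a'-a}\le1+2a'-a/2$. Writing $\Theta=\E_\psi\omega$ for the present
value, we see that $\Theta$ can only increase if $\E_\psi\omega a'>\E_\psi\omega a/4$. As
$\E_va'\le3\beta a$, this has probability at most $12\beta$. At most $2(D+1)^2$ families are
affected, and $\beta\ll1/D$. \qed

By Lemma \ref{start} and (G1), the following holds for as long as the algorithm runs.
\begin{equation}\label{tests}
\text{The live tests with label $i$ and fully embedded support have total value at most $n$.}
\end{equation}

\subsection{The initial phase}

The anchors can all be embedded. Indeed, by (G2) we always have
$\Pb(\mc E_x\mid\phi)\le2^K\eps_1p^{-2Dt}<1$ for an unembedded anchor $x$. So $\phi$ is typical
for its current star, and $|F'(x)|\ge p|V_{i(x)}|/2$.

\begin{lemma}\label{core}{\bf (The core)}
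The initial phase can be completed. For all $i$ and $j\ge1$, the vertices of level at least $j$ in
$X_i$ have total weight at most $2\gamma_j^6n$. Also $|S\cap X_i|\le\gamma^2n$, and in case (b)
we have $|B\cap X_i|\ge m-\gamma n$.
\end{lemma}

\nib{Proof.} Suppose that the algorithm has run successfully so far, so that all embedded levels
are at most $\ell$. If $x\in X_i$ is the current vertex, then $F'(x)$ contains the image of every
anchor of index $i$. This is because replacing $x$ by that anchor in a face of its current star
gives an embedded face of $H^+$. In particular, the level of $x$ is defined.

Let $N_j$ be the maximum over $i$ of the weight of the vertices in $X_i$ of level at least $j$,
including the current vertex. Suppose $x$ has level at least $j$, where $1\le j\le\ell+1$, and let
$Q$ be the set of its neighbours in $H$ that were embedded before it. Either $Q$ contains a vertex
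of level at least $j+1$, or the test (T1) for $(x,Q,j)$ is live and equals $\gamma_j^{-6}W(x)$. The
first alternative is impossible for $j=\ell+1$, so (\ref{tests}) gives
$N_{\ell+1}\le\gamma_{\ell+1}^6n<1$. Since $W\ge1$, the current level is at most $\ell$. For
$1\le j\le\ell$, (\ref{weight}) and (\ref{tests}) give
\[N_j\le\gamma_j^6n+\gamma_1^{-2}N_{j+1}.\]
As $\gamma_{j+1}=\gamma_j^2$, downward induction gives $N_j\le2\gamma_j^6n$.

Next we bound the core. The degrees in $X_i$ sum to at most $2D^2Cn$, so at most $2D^2Cn/K$ of them
exceed $K$. By (\ref{weight}), at most $2\gamma_1^4n$ vertices of $X_i$ have been sick because of a
neighbour of positive level. Any other sick vertex gives a live test (T2) with value $K$, so there
have been at most $n/K$ of these.

Let $s=\max_i|S\cap X_i|$. A vertex of $X_i$ added by closing has more than $2D^2$ children in
$S$. These lie among at most $Ds$ vertices, each having at most $D$ parents, so at most $s/2$
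vertices of $X_i$ were added in this way. Thus $s\le4D^2Cn/K+s/2$, and so $s\le\gamma^2n$.

If the current vertex has level $0$, it is offered at least $\gamma|V_i|/2$ vertices, by (R1). If
it has level $j\ge1$, it is offered at least
$\gamma_j^2|V_i|/2-2\gamma_j^6n\ge\gamma_j^2|V_i|/4$ vertices, by (R2). So Lemma \ref{good} allows
us to continue.

Finally, the sets $N[y]$, $y\in B_0$, are disjoint, so at most $(D+1)\gamma^2n$ of those with
$y\in X_i$ meet $S$. Applying (\ref{weight}) twice shows that at most $2D\gamma_1^2n$ vertices of
$B_0\cap X_i$ fail the other condition for membership of $B$. \qed

\subsection{The iteration}

At the end of the initial phase no vertex is sick. So during and after the iteration, (G2) gives
$\Pb(\mc E_x\mid\phi)\le\eps_2\eta^{-K}<1$ for every unembedded $x$. Hence $\phi$ is typical for
the current star of $x$. Also, every neighbour in $S$ of a vertex outside $S$ has level $0$. Thus
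all tests (T3) for blocks disjoint from $S$ stay live.

\begin{lemma}\label{mix}{\bf (Mixing)}
At any time after the initial phase, let $\mc Z$ be a set of blocks from one family, all disjoint
from $S$. For each $Z\in\mc Z$ let $Q_Z\sub\partial Z$ be a set of at most $3D^2$ embedded vertices.
Then for any function $h$ of the trial image with $|h|\le1$ we have
\[\Big|\sum_{Z\in\mc Z}\E_\psi f(\chi_{Z,Q_Z}-1)h\Big|\le\eps_3n.\]
\end{lemma}

\nib{Proof.} Expand $\E_\psi f(\sum_Z(\chi_{Z,Q_Z}-1))^2$ as a sum over ordered pairs $(Z,Z')$.
Every term is at most $2p^{-2}$, and a term vanishes if $Q_Z=\es$. At most $Cn\cdot3D^2cn$ pairs
have $Q_Z\cap Q_{Z'}\ne\es$, by the bound on the maximum degree of $H$. By (\ref{tests}), at most
$2\eps_2n^2$ of the other terms exceed $\eps_2$. So the sum is at most $\eps_3^2n^2/2$. Since
$\E f\le2$, the lemma follows from Cauchy--Schwarz. \qed

\begin{lemma}\label{few}
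Let $A\sub V_i$ with $|A|\ge m/4$. At most $\sqrt{\eps_3}n$ vertices $x\in X_i\sm S$ have, at some
time after the initial phase and before they are embedded, a current star $\sigma$ with
$|F'(\sigma,\phi)\cap A|\le\beta^2d(\sigma)|V_i|$.
\end{lemma}

\nib{Proof.} Suppose $x$ is such a vertex, and $\sigma$ is its star on $Q$. By typicality,
\[\E(\chi_{\{x\},Q}-1)\one_A\le\beta^2+\sqrt\rho-|A|/|V_i|\le-\beta/(10C).\]
Now apply Lemma \ref{mix} with $h=\one_A$. \qed

We can now show that the iteration succeeds. At any step, the set $A$ of unused vertices in
$V_i\sm U$ has size at least $m-\gamma n-2\gamma_1Cn\ge m/4$. It only shrinks with time, so Lemma
\ref{few} applies to all vertices of $X_i$ that have been critical so far. Thus there are at most
$\sqrt{\eps_3}n$ of them. Together with Lemma \ref{core}, this shows that at most $\gamma_1^2n/2$
vertices of $U^1\cap V_i$ have been used. By typicality and (R2), every unembedded $x$ has
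\begin{equation}\label{reserve}
|F'(x)\cap U^1|\ge p\gamma_1n/4.
\end{equation}
So each vertex, critical or not, is offered at least $\gamma_1^2n$ images, and Lemma \ref{good}
applies. This proves Theorem \ref{main} in case (a).

\subsection{The conclusion of the algorithm}

From now on we are in case (b). All weights $\chi_Z$ refer to the end of the iteration. Let
$\chi'_Z(\psi)$ equal $\chi_Z(\psi)$ if $\psi$ is a homomorphism to $G'$ that is not obstructed for
$Z$, and $0$ otherwise. For $y\in B$, the function $\chi'_{\{y\}}$ is positive exactly on $F'(y)$,
and is at most $1/p$.

\begin{lemma}\label{marked}{\bf (Main lemma)}
Let $\mc Z$ consist either of the blocks $\{y\}$ or of the blocks $N(y)$, with $y\in B\cap X_i$.
Suppose $0\le h\le1$ and $h$ is supported on homomorphisms from the model to $G'$. Then
\[\sum_{Z\in\mc Z}\E f\chi'_Zh\ge(1-\rho^{1/4})m\,\E fh-\eps_3^{1/3}n.\]
\end{lemma}

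\nib{Proof.} Lemmas \ref{core} and \ref{mix} give $\sum_Z\E f\chi_Zh\ge(m-\gamma n)\E fh-\eps_3n$.
We need to bound the contribution of obstructed pairs $(Z,\psi)$. Recall that $f\chi_Z\le1/p$.

First consider pairs that were abandoned, say when embedding $w\in\partial Z$ with current star
$\sigma$. If $w\in S$ then $w$ has level $0$, as $Z\cap S=\es$. In this case, if $\phi$ was typical
for $\sigma$ then $w$ was offered at least $d(\sigma)|V_{i(w)}|/4$ vertices. So one of the
following holds: $w$ was critical, or $\phi$ was atypical for $\sigma$, or $(\phi,\psi)$ was
atypical for $\sigma^Z$.

Critical vertices have degree at most $K$, so they affect at most $(D+1)^2K\sqrt{\eps_3}n$ blocks
of $\mc Z$. For the other two possibilities, the relevant tests (T4) are live, by the definition of
$B$ and since no vertex outside $S$ has a neighbour of positive level. Hence (\ref{tests}) gives
\[\sum_{Z\in\mc Z}\Pb_\psi\big((Z,\psi)\text{ is abandoned}\big)\le(D+1)^2K\sqrt{\eps_3}n+\eps_2n.\]
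So abandoned pairs contribute at most $\eps_3^{1/3}n/2$.

Any other obstructed pair has $\chi_Z(\psi)\le\Pi_Z(\psi)$. By (G3) we have
$\Theta\le\exp(\lambda\rho^{2/5}m)$. So the probability that $\psi$ is a homomorphism to $G'$ with
$\sum_Z\Pi_Z(\psi)>\rho^{1/3}m$ is at most $\exp(-\lambda\rho^{1/3}m/2)\le\exp(-p^3/c)\le\eps_3$.
Thus these pairs contribute at most $\rho^{1/3}m\,\E fh+\eps_3m/p$, and the lemma follows. \qed

Call $v\in V_i$ \emph{bad} if $\sum_{y\in B\cap X_i}\chi'_{\{y\}}(v)<4m/5$. Every vertex is safe by
Lemma \ref{root}, so we can apply Lemma \ref{marked} to the indicator of the bad vertices. This
shows that each $V_i$ has at most $\eps_3^{1/4}n$ of them.

\begin{lemma}\label{absorb}{\bf (Covering bad vertices)}
We can embed at most $\eps_3^{1/4}n$ vertices $y$ from each $B\cap X_i$, and change the images of
their neighbours, so that $\phi$ is still an injective homomorphism to $G'$, every bad vertex is
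used, and at most $\gamma_1^2n$ vertices of each $U^1\cap V_i$ are used.
\end{lemma}

\nib{Proof.} We treat the unused bad vertices in turn. For each we will embed one $y$, and move
$N(y)$ into $U^1$. This takes at most $(D^2+1)\eps_3^{1/4}n$ further vertices from each
$U^1\cap V_i$, so the last condition holds throughout.

Suppose $v\in V_i$ is bad and unused, and let $J_i$ have $a$ vertices besides its root. Let $h$ be
the indicator of those injective trial images for the blocks $N(y)$ that take values in the unused
part of $U^1$, and give a homomorphism from $J_i$ to $G'$ when the root is mapped to $v$. By (R1)
and (R3),
\[\E fh\ge\E h\ge p\gamma_1^a/4-a\gamma_1^2(2\gamma_1)^{a-1}\ge\gamma_1^{D+1}.\]
So Lemma \ref{marked} gives $\sum_{y\in B\cap X_i}\E f\chi'_{N(y)}h\ge\gamma_1^{D+1}m/3$.

At most $(D+1)\eps_3^{1/4}n$ vertices $y$ have already been embedded or have a bad vertex in
$\phi(N(y))$, and each contributes at most $1/p$ to this sum. So there are some other $y$ and a
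trial image $\psi$ with $\chi'_{N(y)}(\psi)h(\psi)>0$. Map $y$ to $v$ and re-embed $N(y)$ by $\psi$.

The vertices of $B$ are at mutual distance at least $4$, so the images of $\partial N(y)$ have not
changed since the iteration. Hence all faces meeting $N[y]$ are mapped to $G'$. No bad vertex has
been released, and the sets $F'(y')$ for the other $y'\in B$ are unchanged. \qed

\nib{Proof of Theorem \ref{main} in case (b).} Apply Lemma \ref{absorb}. Let $B_i$ be the set of
unembedded vertices in $X_i$, and $A_i$ the set of unused vertices in $V_i$. They have the same
size $m_i$, where $m/2\le m_i\le m$. Join $y\in B_i$ to $v\in A_i$ if $v\in F'(y)$. No two vertices
of $B$ are adjacent, so it suffices to find a perfect matching in this graph for each $i$.

By (\ref{reserve}) and Lemma \ref{absorb}, each $y\in B_i$ has degree at least $\gamma_1^2n$. No
$v\in A_i$ is bad, so
\begin{equation}\label{degree}
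\sum_{y\in B_i}\chi'_{\{y\}}(v)\ge4m/5-\eps_3^{1/4}n/p\ge3m/4.
\end{equation}
In particular, each $v\in A_i$ has degree at least $3pm/4$.

If there is no perfect matching, Hall's theorem gives non-empty sets $Y\sub B_i$ and $A\sub A_i$,
with no edges between them, such that $|Y|+|A|>m_i$. We consider two cases.
\begin{description}
\item[$|A|\ge m_i/2$.] Lemma \ref{few} gives $|Y|\le\sqrt{\eps_3}n$. Then each $y\in Y$ has degree
at most $m_i-|A|<\sqrt{\eps_3}n<\gamma_1^2n$, a contradiction.
\item[$|A|<m_i/2$.] The set $Y'=B_i\sm Y$ contains all neighbours of $A$, so
$3pm/4\le|Y'|<|A|<m/2$. Since $\chi\ge\chi'$, (\ref{degree}) gives
\[\sum_{y\in Y'}\E(\chi_{\{y\}}-1)\one_A\ge\Big(\frac{3m}4-|Y'|\Big)\frac{|A|}{|V_i|}
\ge\frac m4\cdot\frac{3pm}{4Cn}>\eps_3n.\]
This contradicts Lemma \ref{mix}.
\end{description}
So the matchings exist, and they complete an embedding of $H$ in $G'\sub G\sm M$. \qed

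\section{Concluding remarks}

The assumptions on the host in Theorem \ref{main}(a) are those provided by the regular
approximation lemma \cite{RS1}. The super-regularity needed in (b) can be obtained by deleting a few
vertices \cite[Lemma 6.29]{K}. So the theorem can be applied in the same framework as the bounded
degree lemma, when restricted positions are not needed. Remark \ref{extras} rules out arbitrary
restricted positions, and it would be useful to know which restrictions can be allowed.

Theorem \ref{counter} shows that light vertices cannot be replaced by vertices of small degree in
(b). However, particular classes of complexes may have spanning embeddings without any light
vertices. For arrangeable graphs of maximum degree at most $\sqrt n/\log n$ this is the main result
of \cite{BKTW}, which our theorem does not contain. We do not know whether it extends to
hypergraphs. We have also made no attempt to optimise $\eps$ and $c$.

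\end{document}
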